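\documentclass[11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Eb}{\bar{\mathbb{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Transition times in bipartite random-access networks:\\ a short martingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
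We study the queue-based random-access network of Borst, den Hollander, Nardi and Sfragara on an arbitrary bipartite interference graph. When the initial queues are long, activity takes a long time to pass from one side of the graph to the other. We give a short and self-contained proof of their theorems on the path, the mean and the law of this transition, in all three regimes. The metastability theory used before is replaced by optional stopping for one explicit function. The same argument gives the law in the critical regime, which was left open, and corrects the pre-factors when several nodes have the same remaining neighbors. As in the original work, means refer to typical behavior. We show by example that the unrestricted mean can be infinite.

\medskip\noindent
\emph{Keywords:} Random-access networks, bipartite interference graphs, transition time, optional stopping.\\
\emph{MSC2020:} 60K25, 60K30, 60G44, 90B18.
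\end{abstract}

\tableofcontents

\section{Introduction}

Section~\ref{ss:motivation} describes the problem and the earlier work on it. Section~\ref{ss:model} defines the model. Section~\ref{ss:idea} explains the idea of the proof and the plan of the paper.

\subsection{Motivation and background}
\label{ss:motivation}

In a \emph{queue-based random-access network}, servers that interfere with each other cannot be active together, and a server tries harder to become active when its queue is longer. If the interference graph is bipartite and the queues are long, then one side can shut out the other for a long time. Borst, den Hollander, Nardi and Sfragara determined this time for complete bipartite graphs in \cite{BdHNS18} and for arbitrary bipartite graphs in \cite{BdHNS}. Their main results \cite[Theorems 3.2, 3.3 and 3.5]{BdHNS} say that the waiting servers activate in an order given by a \emph{randomized greedy algorithm}, and that the transition time has a subcritical, a critical and a supercritical regime.

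The proof in \cite{BdHNS} (see also \cite[Chapter 3]{S}) is the only one we know of. It treats each step of the algorithm with the theorem of \cite{BdHNS18}. That theorem is obtained by coupling with the time-inhomogeneous models of \cite{BdHNT}, whose analysis in turn rests on \cite{dHNT}. To combine the steps, \cite{BdHNS} argues that overlapping subgraphs are asymptotically independent, and invokes the exponential law of \cite{FMNS}. The proof below uses none of these results. Its tools are Chernoff bounds, optional stopping and Gronwall's inequality.

\subsection{Mathematical model}
\label{ss:model}

Let $G=((U,V),E)$ be a finite bipartite graph with $U\neq\emptyset$, and let $N=|V|$. Write $N(v)$ for the set of neighbors of $v$, and $N(I)=\bigcup_{v\in I}N(v)$. We assume that $N(V)=U$. This is tacit in \cite{BdHNS}, where the transition ends when the last node of $V$ activates.

\begin{definition}{\bf [Network]}\mbox{}\\
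{\bf (1) Queues.} Packets arrive at the nodes in independent Poisson streams and have independent exponential sizes. The mean work arriving per unit time at node $w$ is $\rho_w=\rho_U$ for $w\in U$ and $\rho_w=\rho_V$ for $w\in V$. The queue length $Q_w(t)$ jumps up by the size of each packet. It decreases at speed $c>\max\{\rho_U,\rho_V\}$ while it is positive and $w$ is active.\\
{\bf (2) Activity.} Active nodes deactivate at rate $1$. An inactive node $w$ has activation rate $0$ if it has an active neighbor, and $g_w(Q_w(t))$ otherwise, where
\[
g_u(x)=Bx^{\beta}\quad(u\in U),\qquad g_v(x)=B'x^{\beta'}\quad(v\in V),\qquad B,B',\beta>0,\quad \beta'>\beta+1.
\]
{\bf (3) Initial state.} At time $0$ the set of active nodes is $U$. The queue lengths are $\gamma_Ur$ in $U$ and $\gamma_Vr$ in $V$, where
\begin{equation}
\label{eq:gamma}
0<\frac{\gamma_U}{c-\rho_U}<\frac{\gamma_V}{c-\rho_V}.
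\end{equation}
{\bf (4) Transition time.} The transition time $\tau$ is the first time at which the set of active nodes is $V$. We list the nodes of $V$ as $v_1^*,v_2^*,\dots$ in the order of their first activations, which occur at times $\sigma_1<\sigma_2<\cdots$. We put $\sigma_0=0$, and $\sigma_k=\infty$ if fewer than $k$ nodes of $V$ ever activate.
\end{definition}

All limits are taken as $r\to\infty$, with the graph and the other parameters fixed. \emph{With high probability} means with probability tending to $1$. We write $\Rightarrow$ for convergence in law, $\sim$ for a ratio tending to $1$, and $(\cF_t)$ for the usual filtration. A set of nodes is \emph{vacant} when all its nodes are inactive. Finally, put
\[
\kappa=c-\rho_U,\qquad q(t)=(\gamma_Ur-\kappa t)_+,\qquad T_U=\gamma_Ur/\kappa.
\]
Thus $q$ is the fluid approximation of a queue in $U$ that is never blocked, and $T_U$ is the time at which it empties.

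\subsection{Key idea and outline}
\label{ss:idea}

Consider $d$ nodes that deactivate at rate $1$ and activate at a large rate $g$. The indicator that they form a vacant set is within $O(1/g)$ of a function whose drift, until vacancy, is the \emph{constant} $dg^{1-d}$. By optional stopping, the probability of reaching vacancy in a random time interval is then about $dg^{1-d}$ times the mean length of the interval. Such identities can be added over competing sets, however much they overlap, so no independence is needed. They can also be added over consecutive intervals, so $g$ may vary slowly. In particular, the subcritical and the critical regime are handled by one computation.

The algorithm, the three regimes, the linear approximation of the queues and the counting of races behind Lemma~\ref{lem:priority} come from \cite{BdHNS18,BdHNS}. Laws given by an integrated hazard rate appear in \cite{BdHNS18,BdHNT}. Our test function is the classical mean hitting time of a birth--death chain \cite{K}; for transition times in partite networks with fixed rates see \cite{ZBvL}. Using the solution of a Poisson equation as a test function is an established method in metastability, surveyed in \cite[Section 8]{L} and \cite{Seo}. What we add is the observation that this one function controls the whole network.

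\paragraph{Outline.}
Section~\ref{sec:alg} recalls the algorithm. Section~\ref{sec:thm} states the main theorems and compares them with the statements in \cite{BdHNS}. Section~\ref{sec:nucl} finds the joint law of the successive activations, and Section~\ref{sec:proofs} deduces the theorems. Appendix~\ref{app}, which the proof does not use, contains the example with infinite mean.

\section{Algorithm}
\label{sec:alg}

Section~\ref{ss:def} defines the algorithm, and Section~\ref{ss:prop} identifies the graph parameter that decides the regime.

\subsection{Definition of the algorithm}
\label{ss:def}

\begin{definition}{\bf [Paths and forks]}
A \emph{path} is an ordering $a=(v_1,\dots,v_N)$ of $V$. Put
\[
V_k=V\setminus\{v_1,\dots,v_{k-1}\},\qquad U_k=U\setminus N(\{v_1,\dots,v_{k-1}\}).
\]
The \emph{fork} of $v\in V_k$ at step $k$ is the set $N(v)\cap U_k$. Let $W_k$ be the fork of $v_k$, and $d_k=|W_k|$. The path is \emph{admissible} if at every step $W_k$ is a fork of smallest size. The set of admissible paths is denoted by $\cA$. For $a\in\cA$, let $m_k$ be the number of \emph{distinct} smallest forks at step $k$, and $h_k$ the number of nodes in $V_k$ whose fork is $W_k$.
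\end{definition}

At each step the algorithm picks one of the distinct smallest forks uniformly at random, and then one of the nodes with that fork uniformly at random. It therefore picks $v_k$ with probability
\[
p_k=\frac{1}{m_kh_k}.
\]

\subsection{Properties of the algorithm}
\label{ss:prop}

The next lemma shows that all admissible paths have the same largest fork size, and that no path does better. The argument is the familiar one for the degeneracy of a graph \cite{MB}.

\begin{lemma}{\bf [Greediness and consistency]}
Let
\[
d^*=\max_{I\subsetneq V}\ \min_{v\in V\setminus I}|N(v)\setminus N(I)|.
\]
Every path satisfies $\max_kd_k\geq d^*$, with equality if it is admissible.
\end{lemma}

\begin{proof}
Let $I$ attain the maximum, and let $v_k$ be the first node of the path outside $I$. Then $W_k\supseteq N(v_k)\setminus N(I)$, so $d_k\geq d^*$. On an admissible path, each $d_k$ is the inner minimum for $I=\{v_1,\dots,v_{k-1}\}$, so $d_k\leq d^*$.
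\end{proof}

\begin{definition}{\bf [Regimes and stems]}
Put $\alpha=\beta(d^*-1)\geq0$ and $\alpha_k=\beta(d_k-1)_+$. The regime is \emph{subcritical} if $\alpha<1$, \emph{critical} if $\alpha=1$ and \emph{supercritical} if $\alpha>1$. Run the algorithm, and stop it just before the first step with $\alpha_k>1$, if there is one. A possible outcome $a=(v_1,\dots,v_n)$, $0\leq n\leq N$, is called a \emph{stem}. For a stem $a$, put
\[
p(a)=\prod_{k=1}^np_k,\qquad A_a=\{v_1^*=v_1,\dots,v_n^*=v_n\}.
\]
The union $\cE$ of the events $A_a$ is the event that the network \emph{follows the algorithm}.
\end{definition}

Since $\alpha_k$ is determined by $v_1,\dots,v_{k-1}$, no stem extends another. Hence the events $A_a$ are disjoint, and $\sum_ap(a)=1$. For $\alpha\leq1$ the stems are the admissible paths.

\section{Transition time: main theorems}
\label{sec:thm}

Sections~\ref{ss:paths}--\ref{ss:law} state the results on the path, the mean and the law. Section~\ref{ss:disc} relates them to \cite{BdHNS}.

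In \cite{BdHNS}, means are computed under typical behavior of the network. To make this precise, we fix any $K>\gamma_U/\kappa$ and write
\[
\Eb[\,\cdot\,]=\EE[\,\cdot\mid\tau\leq Kr].
\]
No such restriction is placed on probabilities or on limit laws.

\subsection{Most likely paths}
\label{ss:paths}

For a step $k$ of a stem, put
\[
\nu_k=m_kd_kB^{1-d_k}\quad\text{if }d_k\geq1,\qquad \nu_k=\infty\quad\text{if }d_k=0.
\]
If $d_k\geq1$, then pick any $u_k\in U_k$, let $\kappa_k=\kappa\one_{\{\alpha_k=1\}}$, and put
\[
F_k=\frac{1}{d_kB^{1-d_k}+\kappa_k},\qquad
f_k=\frac{d_kB^{1-d_k}+\kappa_k}{m_kd_kB^{1-d_k}+\kappa_k},\qquad
M_k=F_k\,Q_{u_k}(\sigma_{k-1})^{\alpha_k}.
\]
Here $M_k$ is the \emph{mean nucleation time} of \cite[Definition 2.6]{BdHNS}. To leading order, it is the mean transition time of a single fork started from the current queue lengths (take $N=1$ in Theorem~\ref{thm:mean}).

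\begin{theorem}{\bf [Most likely paths]}
\label{thm:paths}
\begin{itemize}
\item[{\rm (i)}] For every stem $a$, $\PP(A_a)\to p(a)$. In particular, $\PP(\cE)\to1$. Moreover, $\PP(\tau\leq Kr)\to1$.
\item[{\rm (ii)}] If $\alpha\leq1$, then $\Eb[\tau\one_{\cE}]\sim\Eb[\tau]\sim\sum_{a\in\cA}p(a)\,\Eb[\tau\mid A_a]$.
\item[{\rm (iii)}] If $\alpha\leq1$ and $a\in\cA$, then $\Eb[\tau\mid A_a]\sim\sum_{k\colon d_k\geq1}f_k\,\Eb[M_k\mid A_a]$.
\end{itemize}
\end{theorem}

\subsection{Mean of the transition time}

For $a\in\cA$, let $J_a=\{k\colon d_k=d^*\}$.

\begin{theorem}{\bf [Mean transition time]}
\label{thm:mean}
Let $a\in\cA$.
\begin{itemize}
\item[{\rm (I)}] $\alpha<1$: subcritical regime.
\[
\Eb[\tau\mid A_a]\sim\sum_{k\in J_a}\frac{1}{m_k}\,\frac{B^{d^*-1}}{d^*}\,(\gamma_Ur)^{\beta(d^*-1)}.
\]
\item[{\rm (II)}] $\alpha=1$: critical regime. With $\gamma_U^{(k)}=\gamma_U\prod_{j\in J_a,\,j\leq k}\nu_j/(\nu_j+\kappa)$,
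\[
\Eb[\tau\mid A_a]\sim\sum_{k\in J_a}f_kF_k\,\gamma_U^{(k-1)}\,r
=T_U\Big(1-\prod_{k\in J_a}\frac{\nu_k}{\nu_k+\kappa}\Big).
\]
\item[{\rm (III)}] $\alpha>1$: supercritical regime. $\Eb[\tau]\sim T_U$.
\end{itemize}
\end{theorem}

\subsection{Law of the transition time}
\label{ss:law}

Given a stem, let $\xi_k$ be independent exponential random variables with rates $\nu_k$, where $\xi_k=0$ if $\nu_k=\infty$. For $\alpha\leq1$ and $a\in\cA$, put $Z_a=\sum_{k\in J_a}\xi_k$.

\begin{theorem}{\bf [Law of the transition time]}
\label{thm:law}
Let $a\in\cA$.
\begin{itemize}
\item[{\rm (I)}] $\alpha<1$: subcritical regime. Given $A_a$, $\ \tau/(\gamma_Ur)^\alpha\Rightarrow Z_a$.
\item[{\rm (II)}] $\alpha=1$: critical regime. Given $A_a$, $\ \tau/T_U\Rightarrow1-e^{-\kappa Z_a}$.
\item[{\rm (III)}] $\alpha>1$: supercritical regime. $\tau/T_U\Rightarrow1$.
\end{itemize}
\end{theorem}

Dividing by the expressions in Theorem~\ref{thm:mean} gives the laws on the scale of the mean. In regime (I) the limit of $\tau/\Eb[\tau\mid A_a]$ is $Z_a/\EE[Z_a]$, whose law is the convolution of the exponential laws with rates $f_k^{-1}\sum_{j\in J_a}f_j$, $k\in J_a$. In regime (III) the limit law is $\delta_1$. These are the two laws in \cite[Theorem 3.5]{BdHNS}. The law in regime (II) is left open there.

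\subsection{Discussion}
\label{ss:disc}

Theorems~\ref{thm:paths}--\ref{thm:law} cover the graphs and the parameters of \cite[Theorems 3.2, 3.3 and 3.5]{BdHNS}, and also allow $d^*=1$. They contain two corrections and make two conventions explicit.

\medskip\noindent
{\bf 1. Coinciding forks.} In \cite{BdHNS}, the number $n_k$ of \emph{nodes} with a smallest fork appears in place of $m_k$, and $1/n_k$ in place of $p_k$. The formulas agree if no two nodes ever have the same nonempty smallest fork. In general the change is needed. For a complete bipartite graph we have $n_1=N$ and $m_1=1$, and the mean in \cite[Theorem 3.3(I)]{BdHNS} is $N$ times smaller than the one in \cite[Theorem 1.2(I)]{BdHNS}. Theorem~\ref{thm:mean} agrees with the latter.

\medskip\noindent
{\bf 2. An index.} Our $\gamma_U^{(k)}$ solves the recursion in \cite[Theorem 3.3(II)]{BdHNS}, with $m_k$ for $n_k$. The sum in that theorem is printed with $\gamma_U^{(k)}$, while its proof has the correct $\gamma_U^{(k-1)}$.

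\medskip\noindent
{\bf 3. Typical behavior.} The statements in \cite{BdHNS} are conditional on $\cE$ and restricted to good behavior of the queues (see the text after Remark 2.5 and after Theorem 3.2 there). The transition is also taken to last at most a time of order $r$ (see the proof of Lemma 2.4 there). We keep only this last restriction. Since we prove uniform integrability, our asymptotics are unchanged by further conditioning on any event of high probability, such as $\cE$ or good behavior. Some restriction is unavoidable in general: Appendix~\ref{app} gives a supercritical network with $\EE[\tau\one_{\cE}]=\infty$. We do not investigate when it can be dropped.

\medskip\noindent
{\bf 4. The Dirac limit.} We read \cite[Theorem 3.5(III)]{BdHNS} as convergence in law to $\delta_1$. This determines the limit of $\PP(\tau/\Eb[\tau]>x)$ for all $x\neq1$. We make no claim at the jump $x=1$.

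\section{Queue lengths and nucleation times}
\label{sec:nucl}

Section~\ref{ss:queues} shows that the queues are nearly linear, and Section~\ref{ss:priority} that the nodes in $V$ win all their races against the nodes in $U$. Section~\ref{ss:vacancy} contains the martingale estimate. Section~\ref{ss:succ} applies it to the successive activations.

By \eqref{eq:gamma} we can fix $t_1$ with $\gamma_U/\kappa<t_1<\gamma_V/(c-\rho_V)$. Put
\[
T=t_1r,\qquad \ell=r^\eta,\qquad \eta=\frac{1}{2+2\beta|U|},\qquad \delta=\eta\min\Big\{\frac16,\frac\beta4\Big\}.
\]
Then $\ell^{-1/3}$, $\ell^{-\beta/2}$ and $\ell/r$ are at most $r^{-2\delta}$, and $\ell^{\beta|U|}\leq\sqrt r$.

\subsection{Good behavior of the queues}
\label{ss:queues}

A node in $V$ is \emph{untouched} at time $t$ if it was inactive throughout $[0,t)$. A node in $U$ is untouched if all its neighbors are.

\begin{lemma}{\bf [Good behavior]}
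\label{lem:queues}
There is a constant $C$ such that, with probability $1-O(r^{-2})$, the following hold for all $t\leq T$, $u\in U$ and $v\in V$.
\begin{itemize}
\item[{\rm (a)}] $Q_u(t)\leq Cr$ and $Q_v(t)\geq r/C$.
\item[{\rm (b)}] If $v$ is untouched, then $|Q_v(t)-\gamma_Vr-\rho_Vt|\leq r^{1-\delta}$.
\item[{\rm (c)}] If $u$ is untouched, then $|Q_u(t)-q(t)|\leq r^{1-\delta}$. If also $t\geq T_U+r^{1-\delta}$, then $Q_u(t)\leq C\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Give each node $w$ a deactivation clock of rate $1$ and a Poisson process of unit intensity on $[0,\infty)^2$. A point $(t,z)$ of the latter is an activation attempt if $z\leq g_w(Q_w(t-))$. Cover $[0,T]$ by consecutive blocks of length $\ell$, and require the following for every node $w$:
\begin{itemize}
\item in each block, the arriving work is within $\ell^{2/3}$ of $\rho_w\ell$;
\item in each block, the deactivation clock ticks at most $2\ell$ times;
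\item each subinterval of $[0,T]$ of length $\ell^{-\beta/2}$ contains the time of a point with $z\leq g_w(\ell)$.
\end{itemize}
By Chernoff bounds, the first two requirements fail in a given block with probability at most $e^{-b\ell^{1/3}}$, for some $b>0$ and large $r$. For the third, use a grid of mesh $\frac12\ell^{-\beta/2}$: a given cell has no such point with probability at most $e^{-B\ell^{\beta/2}/2}$. There are polynomially many blocks and cells, so all requirements hold with probability $1-O(r^{-2})$. Assume that they do.

For $s\leq t\leq T$, the work arriving at $w$ during $(s,t]$ is
\begin{equation}
\label{eq:input}
[\rho_w+O(r^{-2\delta})](t-s)+O(\ell).
\end{equation}
This gives (b), and by the choice of $t_1$ also (a). Suppose that, throughout $[s,t)$, $Q_w\geq\ell$ and $w$ has no active neighbor. Then $w$ has $O(t-s+\ell)$ inactive periods in $[s,t)$, each of length at most $\ell^{-\beta/2}$. Hence
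\begin{equation}
\label{eq:drift}
Q_w(t)-Q_w(s)=-[c-\rho_w+O(r^{-2\delta})](t-s)+O(\ell).
\end{equation}
Now follow $u\in U$ while it is untouched. Until $Q_u$ first reaches $\ell$, \eqref{eq:drift} with $s=0$ gives $Q_u(t)=\gamma_Ur-\kappa t+O(r^{1-2\delta})$. So level $\ell$ is reached at time $T_U+O(r^{1-2\delta})$. At any later time $t$ with $Q_u(t)>\ell$, apply \eqref{eq:drift} from the last jump across level $\ell$. Jumps have size $O(\ell)$ and the drift is negative, so $Q_u(t)=O(\ell)$. This proves (c).
\end{proof}

Let $\zeta$ be the minimum of $T$ and the first time at which one of (a)--(c) fails. It is a stopping time, and $\PP(\zeta<T)=O(r^{-2})$.

\subsection{Activation sticks}
\label{ss:priority}

Call $v\in V$ \emph{ready} when $\{v\}\cup N(v)$ is vacant. A node \emph{switches} when it activates or deactivates.

\begin{lemma}{\bf [Priority of $V$]}
\label{lem:priority}
For each $s\in[0,T]$ there is an event $\cB_s$, with $\PP(\cB_s\mid\cF_s)=O(r^{1+\beta-\beta'})=o(1)$ uniformly, outside which the following hold during $[s,\zeta)$.
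\begin{itemize}
\item[{\rm (a)}] No node of $U$ switches from a configuration in which some node is ready. The total time $R$ spent in such configurations is less than $r^{-\beta}$.
\item[{\rm (b)}] For every $v\in V$, once $N(v)$ is vacant it stays vacant.
\item[{\rm (c)}] If $U$ is vacant at time $t$, then $\tau\wedge\zeta\leq t+r^{-\beta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cB_s$ be the event that (a) fails. Two activations of a node are separated by a deactivation, so the expected number of activations in $V$ during $(s,T]$, given $\cF_s$, is at most $N(1+T)$. Before $\zeta$, they occur at rate at least $B'(r/C)^{\beta'}$ whenever some node is ready. Hence $\EE[R\mid\cF_s]=O(r^{1-\beta'})$. The nodes of $U$ switch at total rate $O(r^\beta)$, so the expected number of switches forbidden by (a) is $O(r^{1+\beta-\beta'})$. Markov's inequality gives the bound on $\PP(\cB_s\mid\cF_s)$.

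If $N(v)$ is vacant, then $v$ is either active or ready. In both cases no node of $N(v)$ activates, which proves (b). In particular, once $U=N(V)$ is vacant it stays vacant. From then on some node is ready until all of $V$ is active, which proves (c).
\end{proof}

The event $\cG=\{\zeta=T\}\setminus\cB_0$ has high probability. On $\cG$, if $\sigma_N\leq T-1$, then $U$ is vacant at time $\sigma_N$ by (b), and so (c) gives
\begin{equation}
\label{eq:tausigma}
\sigma_N\leq\tau\leq\sigma_N+r^{-\beta}.
\end{equation}

\subsection{The rate of vacancy}
\label{ss:vacancy}

\begin{lemma}{\bf [Vacancy rate]}
\label{lem:vacancy}
Let $W$ be a set of $d\geq1$ nodes. Let $S\leq S'$ be bounded stopping times such that $W$ is never vacant during $[S,S')$, and let $g\geq1$ be $\cF_S$-measurable. Put
\[
\pi=\PP(S<S',\ W\text{ is vacant at }S'\mid\cF_S),\qquad \mu=\EE[S'-S\mid\cF_S].
\]
There is a constant $C_d$, depending only on $d$, for which the following hold.
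\begin{itemize}
\item[{\rm (i)}] If during $[S,S')$ all inactive nodes of $W$ have activation rate at most $g$, then
\[
\pi\geq dg^{1-d}\mu-C_d/g,\qquad\text{and hence}\qquad\mu\leq(1+C_d)\,g^{d-1}.
\]
\item[{\rm (ii)}] If during $[S,S')$ all inactive nodes of $W$ have activation rate at least $g$, then
\[
\pi\leq dg^{1-d}\mu+C_d/g.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Define $\phi(j)=\Delta_0+\dots+\Delta_{j-1}$ for $0\leq j\leq d$, where $\Delta_{-1}=0$ and
\[
(d-j)\Delta_j=1+jg\Delta_{j-1},\qquad0\leq j<d.
\]
By induction, $\Delta_j=[1+O(1/g)]\,g^j\big/\big(d\binom{d-1}{j}\big)$. Therefore
\begin{equation}
\label{eq:indicator}
dg^{1-d}\phi(j)=\one_{\{j=d\}}+O(1/g).
\end{equation}
Let $Y(t)$ be the number of inactive nodes in $W$, and $\lambda(t)$ the sum of their activation rates. When $Y(t)=j<d$, the drift of $\phi(Y(t))$ is
\[
(d-j)\Delta_j-\lambda(t)\Delta_{j-1}=1+(jg-\lambda(t))\Delta_{j-1}.
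\]
This is at least $1$ in case (i) and at most $1$ in case (ii). The number of jumps of $Y$ in a bounded interval has finite mean, so optional stopping applies. It shows that $\EE[\phi(Y(S'))-\phi(Y(S))\mid\cF_S]$ is at least $\mu$ in case (i) and at most $\mu$ in case (ii). Multiply by $dg^{1-d}$ and use \eqref{eq:indicator}.
\end{proof}

\subsection{Successive nucleation times}
\label{ss:succ}

Fix a stem $a=(v_1,\dots,v_n)$. We measure the duration of step $k$ by
\[
\Xi_k=\int_{\sigma_{k-1}}^{\sigma_k}q(t)^{-\alpha_k}\,dt.
\]
An integral of this kind is read as $\infty$ if its upper limit is at least $T_U$. Since $\alpha_k\leq1$ and $q'=-\kappa$,
\begin{equation}
\label{eq:clock}
0\leq\log\frac{q(s)}{q(s')}\leq\kappa\int_s^{s'}q(t)^{-\alpha_k}\,dt\qquad\text{whenever }s\leq s'\text{ and }q(s')\geq1.
\end{equation}
Thus $q$ stays of order $r$ as long as these integrals stay bounded.

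\begin{proposition}{\bf [Joint law of the nucleation times]}
\label{prop:main}
We have $\PP(A_a)\to p(a)$. Given $A_a$, we have $(\Xi_1,\dots,\Xi_n)\Rightarrow(\xi_1,\dots,\xi_n)$, and with high probability all of $U_{n+1}$ is active at time $\sigma_n$.
\end{proposition}

\begin{proof}
Fix $x_1,\dots,x_n\in(0,\infty)$, and let $D_k=\{v_j^*=v_j\text{ and }\Xi_j\leq x_j\text{ for all }j\leq k\}$. We show by induction on $k$ that
\begin{equation}
\label{eq:induction}
\PP(D_k)\to\prod_{j=1}^kp_j\,(1-e^{-\nu_jx_j}),
\end{equation}
and that, given $D_k$, with high probability all of $U_{k+1}$ is active at time $\sigma_k$. This is enough. Indeed, letting the $x_j$ tend to infinity gives $\liminf\PP(A_a)\geq p(a)$. The events $A_a$ are disjoint and $\sum_ap(a)=1$, so $\PP(A_a)\to p(a)$, and the other two claims follow.

The case $k=0$ is trivial. For $k\geq1$, let $\PP'$ be the law conditional on the event that $D_{k-1}$ occurs, $\sigma_{k-1}<\zeta$, and all of $U_k$ is active at time $\sigma_{k-1}$. This event lies in $\cF_{\sigma_{k-1}}$. By the induction hypothesis, its probability is $\PP(D_{k-1})-o(1)$ and has a positive limit. Hence $\PP'(\cG)\to1$. Write $d=d_k$. We proceed in three steps.

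\medskip\noindent
{\bf 1. The rate of each fork.}
Suppose that $d\geq1$. Let $\theta$ be the minimum of $\zeta$ and the first time after $\sigma_{k-1}$ at which a smallest fork, or a subset of $U_k$ of size $d+1$, is vacant. Put
\[
\Theta=\int_{\sigma_{k-1}}^\theta q(t)^{-\alpha_k}\,dt.
\]
Every fork contains one of these sets, so $\theta\leq\sigma_k$. Hence the nodes of $U_k$ are untouched, and not blocked, before time $\theta$.

Define $t(x)$ by $\int_{\sigma_{k-1}}^{t(x)}q(t)^{-\alpha_k}\,dt=x$. By \eqref{eq:clock}, $q(t(x))$ is of order $r$. This estimate and those below are uniform for $x$ in bounded intervals. Cut $[0,x]$ into $\lceil\log r\rceil$ equal pieces. For a piece $[y,y']$, put $S=\theta\wedge t(y)$ and $S'=\theta\wedge t(y')$. During $[S,S')$ we have $q(t)=q(t(y))[1+o(1)]$ by \eqref{eq:clock}. By Lemma~\ref{lem:queues}(c), every inactive node of $U_k$ then has activation rate $Bq(t(y))^\beta[1+o(1)]$, with a deterministic bound on the $o(1)$.

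Let $W$ be a smallest fork. Apply both parts of Lemma~\ref{lem:vacancy}, with $g$ equal to the upper and the lower bound on these rates. For both choices,
\[
dg^{1-d}(S'-S)=[1+o(1)]\,dB^{1-d}\int_S^{S'}q(t)^{-\alpha_k}\,dt.
\]
Sum over the pieces. The errors $C_d/g$ add up to $O(r^{-\beta}\log r)$, so
\begin{equation}
\label{eq:fork}
\PP'(\Theta\leq x,\ W\text{ is vacant at }\theta)=dB^{1-d}\,\EE'[\Theta\wedge x]+o(1).
\end{equation}
For a set $W\subseteq U_k$ of size $d+1$, the main term has one more factor $1/g$, and the same probability is $O(r^{-\beta}\log r)$.

\medskip\noindent
{\bf 2. The first vacant fork.}
On $\cG$, the inequality $\Theta\leq x$ implies $\theta<\zeta$. So, outside an event of probability $o(1)$, it implies that the set of inactive nodes of $U_k$ at time $\theta$ is exactly one smallest fork. Put $H(x)=\PP'(\Theta>x)$, and sum \eqref{eq:fork} over the $m_k$ smallest forks:
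\[
1-H(x)=\nu_k\int_0^xH(y)\,dy+o(1).
\]
By Gronwall's inequality, $H(x)=e^{-\nu_kx}+o(1)$. Substituting in \eqref{eq:fork}, we get, for $x>0$,
\begin{equation}
\label{eq:which}
\PP'(\Theta\leq x,\text{ the set of inactive nodes of $U_k$ at time $\theta$ is }W_k)\to\frac{1-e^{-\nu_kx}}{m_k}.
\end{equation}
If $d=0$, then \eqref{eq:which} holds trivially with $\theta=\sigma_{k-1}$ and $\Theta=0$.

\medskip\noindent
{\bf 3. The node that activates.}
Suppose that $\cG$ and the event in \eqref{eq:which} occur. By Lemma~\ref{lem:priority}(b), $U\setminus U_k$ is vacant at time $\theta$. So the ready nodes of $V_k$ are the $h_k$ nodes with fork $W_k$. By Lemma~\ref{lem:priority}(a), one of them activates within time $r^{-\beta}$, before any node of $U$ switches. Hence $\Theta\leq\Xi_k\leq\Theta+r^{-\beta}$, and all of $U_{k+1}=U_k\setminus W_k$ is active at time $\sigma_k$.

To find the winner, run the race from time $\theta$ until $\sigma_k$, $\zeta$ or the next switch in $U$, whichever comes first. The probability that a given competitor ends the race is the expected integral of its activation rate over this interval. By Lemma~\ref{lem:queues}(b), the $h_k$ rates agree up to a factor $1+o(1)$. So each competitor wins with probability $1/h_k+o(1)$.

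Conversely, $\Xi_k\leq x$ implies $\Theta\leq x$, and by the same argument a smallest fork other than $W_k$ leads to a winner other than $v_k$. Since the limit in \eqref{eq:which} is continuous in $x>0$, we conclude that
\[
\PP'(v_k^*=v_k,\ \Xi_k\leq x_k)\to p_k\,(1-e^{-\nu_kx_k}).
\]
This completes the induction.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

We derive the law in Section~\ref{ss:prlaw}, the mean in Section~\ref{ss:prmean}, and the decomposition along paths in Section~\ref{ss:prpaths}.

\subsection{Proof: law of the transition time}
\label{ss:prlaw}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
By \eqref{eq:tausigma}, it suffices to prove the claims with $\sigma_N$ in place of $\tau$.

\medskip\noindent
(I)--(II) $\alpha\leq1$. Condition on $A_a$. By Proposition~\ref{prop:main} and \eqref{eq:clock}, $r/q(\sigma_N)$ is tight. A step $k\notin J_a$ contributes at most $q(\sigma_N)^{\alpha_k-\alpha}\,\Xi_k$ to the integral below. This tends to $0$ in probability, because either $\alpha_k<\alpha$ or $\xi_k=0$. Hence
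\begin{equation}
\label{eq:total}
\int_0^{\sigma_N}q(t)^{-\alpha}\,dt\Rightarrow Z_a.
\end{equation}
If $\alpha<1$, then the integral is at least $\sigma_N/(\gamma_Ur)^\alpha$, so $\sigma_N/r\Rightarrow0$. Therefore $q(\sigma_N)/(\gamma_Ur)\Rightarrow1$, and \eqref{eq:total} gives (I). If $\alpha=1$, then the integral equals $-\kappa^{-1}\log(1-\sigma_N/T_U)$, which gives (II).

\medskip\noindent
(III) $\alpha>1$. For the lower bound, fix $\varepsilon\in(0,1)$ and a stem $a=(v_1,\dots,v_n)$. Then $n<N$, and the smallest fork size $d$ at step $n+1$ satisfies $\beta(d-1)>1$. On $A_a$ we may assume, by Proposition~\ref{prop:main}, that all of $U_{n+1}$ is active at time $\sigma_n$. No new node of $V$ can activate until some subset of $U_{n+1}$ of size $d$ is vacant. Apply Lemma~\ref{lem:vacancy}(ii) to each such subset, from time $\sigma_n$ until the first of these vacancies, with both times capped at $\zeta\wedge(1-\varepsilon)T_U$. By Lemma~\ref{lem:queues}(c) we can take $g=B(\varepsilon\gamma_Ur/2)^\beta$. So a vacancy occurs by the cap with probability
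\[
O\big(r^{1-\beta(d-1)}+r^{-\beta}\big)=o(1).
\]
Summing over the stems, we find that $\sigma_N\geq(1-\varepsilon)T_U$ with high probability.

For the upper bound, put $s=T_U+r^{1-\delta}$. Cover $[s,\sigma_N\wedge\zeta)$ by the $N$ intervals $[s\vee\sigma_{k-1},\sigma_k\wedge\zeta)$, some of which may be empty. In the $k$-th interval, the nodes of $W=U\setminus N(\{v_1^*,\dots,v_{k-1}^*\})$ are untouched, so their activation rates are at most $B(C\ell)^\beta$. By Lemma~\ref{lem:vacancy}(i), the mean time until $W$ is vacant or the interval ends is $O(\ell^{\beta|U|})=O(\sqrt r)$. (This time is $0$ if $W=\emptyset$.) On $\cG$ the set $U\setminus W$ is already vacant, so by Lemma~\ref{lem:priority}(c) the interval ends at most $r^{-\beta}$ later. Thus
\[
\EE\big[(\sigma_N\wedge T-s)_+\one_{\cG}\big]=O(\sqrt r).
\]
Since $T/T_U$ is a constant larger than $1$, we get $\sigma_N\leq(1+\varepsilon)T_U$ with high probability.
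\end{proof}

Proposition~\ref{prop:main} and Theorem~\ref{thm:law} show that $\PP(\tau\leq Kr)\to1$. So the limit laws above also hold conditional on $\tau\leq Kr$.

\subsection{Proof: mean of the transition time}
\label{ss:prmean}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
We first show that
\begin{equation}
\label{eq:ui}
\Eb[\tau^2]=O\big(r^{2(\alpha\wedge1)}\big).
\end{equation}
This is obvious for $\alpha\geq1$, so let $\alpha<1$. Fix an admissible path and a time $s$, and suppose that $\tau\wedge\zeta>s$. Starting at time $s$, wait until $W_1$ is vacant, then until $W_2$ is vacant, and so on up to $W_N$, stopping at $\zeta$ if it comes first. By Lemma~\ref{lem:vacancy}(i) with $g=B(Cr)^\beta$, the total wait has mean $O(r^\alpha)$ given $\cF_s$. Outside $\cB_s$, Lemma~\ref{lem:priority}(b) shows inductively that $N(\{v_1,\dots,v_k\})$ is vacant from the end of the $k$-th wait until $\zeta$. By Lemma~\ref{lem:priority}(c), $\tau\wedge\zeta$ therefore comes at most $r^{-\beta}$ after the last wait. By Markov's inequality there is a constant $L$ such that, for large $r$, $\PP(\tau\wedge\zeta>s+Lr^\alpha\mid\cF_s)\leq\frac12$. Iteration gives
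\[
\PP(\tau\wedge\zeta>jLr^\alpha)\leq2^{-j},\qquad j\in\mathbb{N}.
\]
In particular, $\PP(\tau>\zeta)\leq\PP(\zeta<T)+\PP(\tau\wedge\zeta\geq T)=O(r^{-2})$. Hence
\[
\EE\big[\tau^2\one_{\{\tau\leq Kr\}}\big]\leq\EE[(\tau\wedge\zeta)^2]+K^2r^2\,\PP(\tau>\zeta)=O(r^{2\alpha}),
\]
which proves \eqref{eq:ui}.

By \eqref{eq:ui}, and because $p(a)>0$, we can take means in Theorem~\ref{thm:law}. Part (III) is immediate. Parts (I) and (II) follow from
\[
\EE[Z_a]=\sum_{k\in J_a}\frac1{\nu_k},\qquad\EE\big[e^{-\kappa Z_a}\big]=\prod_{k\in J_a}\frac{\nu_k}{\nu_k+\kappa}.
\]
The two expressions in (II) are equal because the sum telescopes: for $k\in J_a$,
\[
f_kF_k\,\gamma_U^{(k-1)}=\frac{\gamma_U^{(k-1)}}{\nu_k+\kappa}=\frac{\gamma_U^{(k-1)}-\gamma_U^{(k)}}{\kappa}.\qedhere
\]
\end{proof}

\subsection{Proof: most likely paths}
\label{ss:prpaths}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
(i) This was shown in Proposition~\ref{prop:main} and at the end of Section~\ref{ss:prlaw}.

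\medskip\noindent
(ii) By \eqref{eq:ui} and the Cauchy--Schwarz inequality, the complement of $\cE$ contributes $o(r^\alpha)$ to $\Eb[\tau]$. Now split $\cE$ into the events $A_a$ and use (i).

\medskip\noindent
(iii) Condition on $A_a$. By Lemma~\ref{lem:queues}(c) and the argument for \eqref{eq:total}, stopped at $\sigma_{k-1}$, the ratio $Q_{u_k}(\sigma_{k-1})/r$ converges in law. For $\alpha<1$ the limit is $\gamma_U$. For $\alpha=1$ it is $\gamma_U\exp(-\kappa\sum_{j\in J_a,\,j<k}\xi_j)$, which has mean $\gamma_U^{(k-1)}$. On $\{\tau\leq Kr\}$ the ratio is bounded in $L^2$, because the queue is at most $\gamma_Ur$ plus the work arriving by time $Kr$. So the terms $f_k\,\Eb[M_k\mid A_a]$ with $k\in J_a$ are asymptotic to the terms of the sums in Theorem~\ref{thm:mean}. The remaining terms are $O(r^{\alpha_k})=o(r^\alpha)$.
\end{proof}

\appendix

\section{Appendix: the unrestricted mean can be infinite}
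\label{app}

This appendix shows why means are restricted to typical behavior. Aggressive nodes tend to stay active until their queues have drained (compare \cite{GBW}). Under overload this produces growing oscillations, and a rare burst of arrivals can put different components out of phase forever.

\begin{proposition}{\bf [The transition may never occur]}
Let $G$ consist of three disjoint copies of $K_{2,2}$. Let $c=9$, $\rho_U=\rho_V=8$, $B=B'=1$, $\beta=2$, $\beta'=4$ and $\gamma_U<\gamma_V$. Then $\PP(\tau=\infty)>0$ for every $r$.
\end{proposition}

Here the only stem is the empty one, so $\cE$ is the sure event and $\EE[\tau\one_{\cE}]=\infty$.

\begin{proof}
Consider one copy, call its two sides $P$ and $P'$ in either order, and put $\omega=x^{1-\delta}$. The copy is in an \emph{$x$-state led by $P$} if $P$ is not vacant, the queues in $P$ are within $\omega$ of $x$, and the queues in $P'$ are at most $\omega$. Start from such a state, and let $D$ be the first time at which a node of $P'$ activates. We claim that, with probability $1-O(x^{-1/2})$ as $x\to\infty$,
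\begin{equation}
\label{eq:cycle}
|D-x|\leq3\omega,\quad\text{and at time $D$ the copy is in an $8D$-state led by $P'$}.
\end{equation}

The derivation of \eqref{eq:input}--\eqref{eq:drift} does not involve the initial state, so we may use it with $x$ for $r$ and $2x$ for $T$. Here $\ell=x^{1/26}$ and $\delta=1/156$. As in Lemma~\ref{lem:queues}, with probability $1-O(x^{-2})$ the following estimates hold up to time $D\wedge2x$. The queues in $P'$ equal $Q_w(0)+8t+o(\omega)$. The queues in $P$ equal $(Q_w(0)-t)_++o(\omega)$, and are $O(\ell)$ from time $x+2\omega$ on. We stop the process if one of these estimates fails.

Before time $D\wedge(x-2\omega)$, the activation rates in $P$ are at least $(\omega/2)^2$. By Lemma~\ref{lem:vacancy}(ii), $P$ becomes vacant by time $x-2\omega$ with probability $O(x/\omega^2)$. After time $x+2\omega$ these rates are $O(\ell^4)$. By Lemma~\ref{lem:vacancy}(i), if $D>x+2\omega$, then $P$ is vacant within a further time $\omega/2$, except with probability $O(\ell^4/\omega)$. The rates in $P'$ are then at least $x^2$. So a node of $P'$ activates next, within one unit of time, except with probability $O(\ell^4/x^2)$. Thus $x-2\omega\leq D\leq x+3\omega$. At time $D$ the queues in $P$ are at most $4\omega$, and those in $P'$ are within $2\omega$ of $8D$. Since $4\omega\leq(8D)^{1-\delta}$, this proves \eqref{eq:cycle}.

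Now iterate \eqref{eq:cycle} with the strong Markov property. The scales grow geometrically, so the failure probabilities and the relative errors are summable. Hence, with probability $1-O(x^{-1/2})$, the $j$-th change of lead occurs at time $\frac17(8^j-1)\,x\,[1+O(x^{-\delta})]$, uniformly in $j\geq1$. If $x$ is large and the side in $U$ leads first, then on this event the side in $V$ is vacant throughout
\[
I_x=\Big[0,\frac{6x}{7}\Big]\cup\bigcup_{j\geq0}\Big[\frac32\cdot\frac{64^jx}{7},\ 6\cdot\frac{64^jx}{7}\Big].
\]
Note that $I_y\cup I_{4y}\cup I_{16y}=[0,\infty)$.

Given $r$, take $y$ large, with $y^{1-\delta}\geq\gamma_Vr$. With positive probability, no node deactivates during $[0,1]$, and the arrivals leave the three copies at time $1$ in a $y$-state, a $4y$-state and a $16y$-state, each led by its side in $U$. From there, with probability $1-O(y^{-1/2})>0$, at all times some copy has its side in $V$ vacant. On this event $\tau=\infty$.
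\end{proof}

\end{document}
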